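\documentclass[english]{smfart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\art}{\operatorname{art}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{Norms on tori and division fields of abelian varieties of CM type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Normes sur les tores et corps de division des vari\'et\'es ab\'eliennes de type CM}

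\begin{abstract}
We give an elementary proof, starting from the main theorem of complex multiplication, of Lombardo's explicit bounds for the degree of $K(A[\ell^n])/K$, where $A/K$ is an absolutely simple abelian variety of CM type. The same argument bounds the index of the $\ell$-adic Galois image in the Mumford-Tate group at every prime. Two assertions of Lombardo's theorem on this index are false at ramified primes. We give counterexamples and corrected bounds, and recover or sharpen all its other assertions.
\end{abstract}

\begin{altabstract}
Nous d\'eduisons de fa\c{c}on \'el\'ementaire du th\'eor\`eme principal de la multiplication complexe les bornes de Lombardo sur le degr\'e de $K(A[\ell^n])/K$, pour $A/K$ absolument simple de type CM. Nous majorons aussi l'indice de l'image de Galois dans le groupe de Mumford-Tate, en corrigeant deux assertions qui sont en d\'efaut aux premiers ramifi\'es.
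\end{altabstract}

\maketitle

\section{Introduction and statement of the result}

This paper concerns the size of the fields generated by torsion points of CM abelian varieties. Throughout, $K$ is a number field and $A/K$ is an absolutely simple abelian variety of dimension $g$ with complex multiplication over $K$. Thus $\End_K(A)=\End_{\overline K}(A)$ is an order in a CM field $E$ of degree $2g$, and $K$ contains the reflex field $E^*$. We write $\mu$ for the order of the group $\mu(E)$ of roots of unity in $E$, $h(K)$ for the class number of $K$, and $r$ for the rank of the Mumford-Tate group $M$ of $A$.

Building on the work of Shimura--Taniyama \cite{ShT} and Serre--Tate \cite{ST}, Ribet \cite{Ri} showed that $[K(A[\ell^n]):K]$ has order of magnitude $\ell^{nr}$, and Lombardo \cite{Lo} made the constants explicit. We give a new proof of Lombardo's estimate, with the same hypotheses and the same constants:

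\begin{theorem}[{\cite[Theorem 1.1]{Lo}}]\label{thm_degree}
For every prime $\ell>\sqrt{2\cdot g!}$ unramified in $E\cdot K$ and every $n\geq1$,
\[
\frac{\ell^{nr}}{4\mu\sqrt{g!}}\ \leq\ [K(A[\ell^n]):K]\ \leq\ \frac52\,\mu\, h(K)\,\ell^{nr}.
\]
\end{theorem}

Behind this estimate is a comparison, which makes sense for any prime $\ell$, between two compact groups. One is the image $G$ of the representation $\rho_\ell$ of $\Gal(\overline K/K)$ on $T_\ell A$. The other is the maximal compact subgroup $M(\Z_\ell)$ of $M(\Q_\ell)$. Put
\[
G_0=G\cap M(\Z_\ell),\qquad I_\ell=[M(\Z_\ell):G_0],\qquad
f(x)=\Big\lfloor 2\Big(\frac{x+1}{4}\Big)^{(x+1)/2}\Big\rfloor .
\]
Let $F$ be the group of components of the kernel of the reflex norm. Let $\mu^*=1$ if $A$ has good reduction at every place above $\ell$, and $\mu^*=\mu$ otherwise. The main result of \cite{Lo}, its Theorem 1.3, consists of the inequalities $r\le g+1$ and $|F|\le f(r)\le f(g+1)$ and of three assertions.\footnote{Statements and numbering are those of the arXiv version of \cite{Lo}, which we have not compared with the printed one.}
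\begin{itemize}
\item[(L1)] $[G:G_0]\le \mu\, h(K)$.
\item[(L2)] $I_\ell\le\mu^*[K:E^*]\,|F|^{2r}$.
\item[(L3)] For $\ell\nmid |F|$ unramified in $E$, the index $I_\ell$ divides $\mu^*[K:E^*]\,|F|$; it divides $\mu^*|F|$ when $\ell$ is moreover unramified in $K$.
\end{itemize}
This statement cannot be proved in full, because \emph{(L2) and the first half of (L3) are false}. Counterexamples are given in section \ref{sect_examples}. The following theorem corrects these two assertions and retains or sharpens all the others.

\begin{theorem}\label{thm_index}
Let $\ell$ be any prime and $e$ its ramification index in the Galois closure of $E$. Set
\[
\nu=\begin{cases}\mu^* & \text{if $K/E^*$ is unramified at all places above $\ell$,}\\
\mu\,[K:E^*] & \text{otherwise.}\end{cases}
\]
\begin{enumerate}
\item[(1)] $[G:G_0]$ divides $\frac12\mu\,h(K)$.
\item[(2)] $I_\ell\le \nu\,(e|F|)^{2r}$.
\item[(3)] If $e=1$ and $\ell\nmid|F|$, then $I_\ell$ divides $\nu\,|F|$.
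\end{enumerate}
Moreover $r\le g+1$ and $|F|\le f(r-1)\le f(g)\le\sqrt{g!}$.
\end{theorem}

\begin{remark}
We compare the two statements.
\begin{itemize}
\item Theorem \ref{thm_index} implies the whole of \cite[Theorem 1.3]{Lo} when $\ell$ is unramified in $E\cdot K$, and also when $\ell$ is unramified in $E$ and $A$ has bad reduction at a place above $\ell$.
\item At the other primes two changes are made: $|F|$ becomes $e|F|$ in (L2), and $\mu^*$ becomes $\mu$ if $K/E^*$ ramifies above $\ell$. The examples show that neither change can be omitted.
\item Since $e\le 2^gg!$, part (2) still bounds $I_\ell$ in terms of $g$ and $[K:\Q]$ alone.
\end{itemize}
\end{remark}

As in \cite{Ri} and \cite{Lo}, the proof compares both $G$ and $M(\Z_\ell)$ with the image of the local units under the reflex norm. In \cite{Lo} the comparison with $M(\Z_\ell)$ takes two separate arguments. One uses Galois cohomology, $\operatorname{Ext}$ groups and Herbrand quotients, and the other uses $\ell$-adic integration. We replace both by one observation: the $e$-th power of an integral point of a torus is a norm from a splitting field, over which the question is one about a map of lattices. The lemma that proves this also counts the points of $M$ modulo $\ell^n$. For the comparison with $G$ we use the Artin map of $E^*$ instead of that of $K$. The factor $[K:E^*]$ then comes from Galois theory, and the norm limitation theorem is not needed.

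Several ingredients are known. Lemma \ref{lemma_norm} is a special case of the cohomological triviality used in \cite[\S3]{Lo}, and is close to Lang's theorem. We prove it by the successive approximation familiar for units \cite[Chapitre V, \S2]{Se1}. The use of Hadamard's inequality to bound $|F|$ comes from \cite[\S2.4]{Lo}. A non-explicit uniform bound for the cokernel of the reflex norm appears in Yafaev \cite[\S2]{Ya}. For elliptic curves, Bourdon--Clark \cite{BC} and Campagna--Pengo \cite{CP} obtain sharper results than \cite{Lo} from the class field theory of the CM field, and section \ref{sect_galois} follows the same principle. See also Gaudron--R\'emond \cite{GR} for bounds on rational torsion in any dimension.

Section \ref{sect_prel} fixes notation and bounds $|F|$. Sections \ref{sect_norms} and \ref{sect_galois} contain the two comparisons, and hence the proof of theorem \ref{thm_index}. Theorem \ref{thm_degree} is deduced in section \ref{sect_degree}. The deduction takes a few lines when $\End_K(A)$ is maximal at $\ell$. For other orders the upper bound needs a further argument, which is not given in \cite{Lo} and which we supply in \S\ref{sect_orders}. Section \ref{sect_examples} contains the counterexamples.

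\section{Preliminaries on algebraic tori}\label{sect_prel}

\subsection{Integral points}\label{sect_points}
Let $T$ be a $\Q_\ell$-torus of dimension $d$ with cocharacter lattice $Y$, split by a finite Galois extension $L$ with group $\Gamma$. Then $T(L)=Y\otimes L^\times$, and the maximal compact subgroup of $T(\Q_\ell)$ is
\[
T(\Z_\ell)=(Y\otimes\OO_L^\times)^\Gamma .
\]
As a compact commutative $\ell$-adic Lie group, it is the product of $\Z_\ell^d$ and a finite group. The finite group embeds in $(L^\times)^d$, so it is generated by $d$ elements. Hence \emph{a quotient of $T(\Z_\ell)$ killed by an integer $m\ge1$ has order at most $m^{2d}$.}

For $n\ge1$ we put $T(1+\ell^n\Z_\ell)=(Y\otimes(1+\ell^n\OO_L))^\Gamma$, and write $T(\Z/\ell^n\Z)$ for the quotient of $T(\Z_\ell)$ by this pro-$\ell$ subgroup. If $\ell$ is odd, then $T(1+\ell\Z_\ell)$ is torsion-free, hence isomorphic to $\Z_\ell^d$.

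For a number field $E$ let $T_E=\operatorname{Res}_{E/\Q}\mathbb{G}_m$ and $\OO_{E,\ell}=\OO_E\otimes\Z_\ell$, so that $T_E(\Z_\ell)=\OO_{E,\ell}^\times$. The characters of a subtorus $T\subseteq T_E$ are generated by the embeddings of $E$. Therefore $T(1+\ell^n\Z_\ell)=T(\Z_\ell)\cap(1+\ell^n\OO_{E,\ell})$.

\subsection{The reflex norm and the Mumford-Tate group}\label{sect_reflex}
We refer to \cite[Chapter 1]{La} and \cite[\S3]{Ri} for these definitions. Let $S\subset\Hom(E,\overline\Q)$ be the CM type of $A$, and let $\Theta=\Hom(E^*,\overline\Q)$. The stabiliser of $S$ is $\Gal(\overline\Q/E^*)$, so each $\theta\in\Theta$ determines a conjugate type $\theta S$. The reflex norm $\Phi:T_{E^*}\to T_E$ is defined by
\[
\sigma\circ\Phi=\prod_{\theta\in\Theta}\theta^{\,b_{\sigma\theta}}\qquad(\sigma\in\Hom(E,\overline\Q)),
\]
where $b_{\sigma\theta}=1$ if $\sigma\in\theta S$ and $b_{\sigma\theta}=0$ otherwise. Its image is $M$. All these tori are split by the Galois closure of $E$.

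Let $b_\sigma\in\Z^\Theta$ be the rows of this matrix and $X$ the lattice they span. Then $X$ is the character group of $M$, and $|F|$ is the order of the torsion subgroup of $\Z^\Theta/X$. The rows are nonzero. They are pairwise distinct, because the type of a simple variety is primitive. They satisfy $b_\sigma+b_{\bar\sigma}=\mathbf 1:=(1,\dots,1)$, that is, $\Phi(x)\overline{\Phi(x)}=N_{E^*/\Q}(x)$. Finally, each row has $|\Theta|/2$ nonzero entries, so $M$ contains the homotheties.

\begin{lemma}\label{lemma_F}
We have $r\le g+1$ and $|F|\le f(r-1)\le f(g)\le\sqrt{g!}$. If $g\le2$, then $r=g+1$.
\end{lemma}

\begin{proof}
Fix a column, and let $X'$ be spanned by the $g$ rows that vanish in it. Then $X=\Z\mathbf 1\oplus X'$, so $X'$ has rank $r-1\le g$. Equality holds for $g\le2$, since distinct nonzero $0/1$ vectors are not proportional.

The groups $\Z^\Theta/X$ and $\Z^\Theta/X'$ have the same torsion. So $|F|$ divides a nonzero minor of size $k=r-1$ with entries $0$ and $1$. In this minor replace each entry $b$ by $1-2b$, and add a row and a column of ones. This multiplies the determinant by $(-2)^k$ and makes all entries $\pm1$. Hadamard's inequality gives $|F|^2\le a_k:=(k+1)^{k+1}/4^k$, that is, $|F|\le f(k)$. Finally $a_1=1$, and for $k\ge2$ the ratio $a_k/a_{k-1}=\frac k4(1+1/k)^{k+1}$ lies between $1$ and $k$. Thus $f$ is nondecreasing on positive integers and $f(g)\le\sqrt{g!}$.
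\end{proof}

\section{Norms and integral points of tori}\label{sect_norms}

In this section we prove the following result. For a finite group $\Delta$, we write $N_\Delta$ for the norm on a $\Delta$-module.

\begin{proposition}\label{prop_coker}
Let $\beta:T\to T'$ be a surjection of $\Q_\ell$-tori, both split by a Galois extension of ramification index $e$. Let $F$ be the group of components of $\ker\beta$, and let $C=T'(\Z_\ell)/\beta(T(\Z_\ell))$. Then $|C|\le(e|F|)^{2\dim T'}$. If $e=1$ and $\ell\nmid|F|$, then $|C|$ divides $|F|$.
\end{proposition}

\subsection{Norms from unramified extensions}

\begin{lemma}\label{lemma_norm}
Let $L/L_0$ be an unramified extension of $\ell$-adic fields with group $\Delta$, where $L_0$ has residue field $\F_\ell$. For every lattice $Y$ with an action of $\Delta$,
\[
(Y\otimes\OO_L^\times)^\Delta=N_\Delta(Y\otimes\OO_L^\times).
\]
\end{lemma}

\begin{proof}
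Let $\mathfrak m$ be the maximal ideal of $\OO_L$, let $k=\F_{\ell^m}$ be its residue field, and let $\Fr\in\Delta$ be the Frobenius. The group $Y\otimes\OO_L^\times$ is complete for the filtration by the subgroups $Y\otimes(1+\mathfrak m^i)$. By successive approximation, it suffices to show that the invariants of each graded piece are norms.

For $i\ge1$ the piece $Y\otimes\mathfrak m^i/\mathfrak m^{i+1}$ is a $k$-vector space with a semilinear action. If $c\in k$ has trace $1$, then every invariant vector $v$ equals $N_\Delta(cv)$.

A generator of $k^\times$ identifies the remaining piece $Y\otimes k^\times$ with $Y/(\ell^m-1)Y$. The Frobenius then acts by $u=\ell\Fr|_Y$, and the norm by $N=1+u+\dots+u^{m-1}$. On $Y$ we have $(u-1)N=\ell^m-1$, so $u-1$ and $N$ are injective. If the class of $y$ is invariant, then $(u-1)y=(\ell^m-1)z$ for some $z\in Y$, whence $y=Nz$.
\end{proof}

The same computation gives the classical point count.

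\begin{corollary}\label{cor_count}
If a $\Q_\ell$-torus $T$ of dimension $d$ splits over an unramified extension, then for all $n\ge1$
\[
(1-1/\ell)^d\ell^{nd}\le|T(\Z/\ell^n\Z)|\le(1+1/\ell)^d\ell^{nd}.
\]
\end{corollary}

\begin{proof}
Take $L_0=\Q_\ell$ above. The invariants of a graded piece are norms, so they lift to invariants. Hence $|T(\Z/\ell^n\Z)|$ is the product of the numbers of invariants in the first $n$ pieces. For $Y\otimes k^\times$ the invariants form the group $NY/(u-1)NY\cong Y/(u-1)Y$. Its order $|\det(u-1)|$ lies between $(\ell-1)^d$ and $(\ell+1)^d$, because the eigenvalues of $u$ have absolute value $\ell$. Each other piece has $\ell^d$ invariants, by Galois descent.
\end{proof}

\subsection{Proof of proposition \ref{prop_coker}}
Let $m$ be the degree of the given splitting field, and let $L$ be its compositum with the unramified extension of $\Q_\ell$ of degree $m$. The ramification index of $L$ is still $e$. The group $\Gamma=\Gal(L/\Q_\ell)$ is killed by $m$, so the residue degree of $L$ is exactly $m$. A lift of Frobenius therefore generates a subgroup $\Delta$ of order $m$ and index $e$, and lemma \ref{lemma_norm} applies to $L/L^\Delta$.

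Let $Y,Y'$ be the cocharacter lattices of $T,T'$. By the lemma, any $x\in T'(\Z_\ell)$ is of the form $N_\Delta(y)$ with $y\in Y'\otimes\OO_L^\times$. Since $x$ is $\Gamma$-invariant, $x^e=N_\Gamma(y)$.

The group $D=Y'/\beta(Y)$ has order $|F|$, because a matrix and its transpose have the same elementary divisors. As $N_\Gamma$ commutes with $\beta$, it induces a homomorphism
\[
D\otimes\OO_L^\times=\frac{Y'\otimes\OO_L^\times}{\beta(Y\otimes\OO_L^\times)}\longrightarrow C,
\]
and we have just seen that its image contains all $e$-th powers. Thus $C$ is killed by $e|F|$, and the first claim follows from \S\ref{sect_points}. If $e=1$, the homomorphism is surjective. If also $\ell\nmid|F|$, its source is $D\otimes k^\times$, where $k$ is the residue field of $L$. This is a quotient of $D$, since $k^\times$ is cyclic. \qed

\section{Description of the Galois representation}\label{sect_galois}

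For every prime $p$, the space $V_pA$ is free of rank one over $E\otimes\Q_p$, and $\rho_p$ takes values in $\OO_{E,p}^\times$. The Weil pairing of a polarisation gives
\begin{equation}\label{eq_weil}
\rho_p\,\overline{\rho_p}=\chi_p,
\end{equation}
where $\chi_p$ is the cyclotomic character. Let $\art$ be the Artin map from the finite id\`eles of $E^*$ to $\Gal(E^{*\mathrm{ab}}/E^*)$, normalised by geometric Frobenius. We use the main theorem of complex multiplication, for automorphisms that fix $K$, in the following form (see \cite[\S3]{Mi} or \cite[Chapter 3]{La}).

\begin{theorem}[Shimura--Taniyama]\label{thm_CM}
If $\gamma\in\Gal(\overline K/K)$ acts on $E^{*\mathrm{ab}}$ as $\art(s)$, then there is $\alpha\in E^\times$ such that $\rho_p(\gamma)=\alpha\,\Phi(s_p)$ for all primes $p$.
\end{theorem}

Suppose that $s$ is a unit at every finite place. Then so is $\alpha$. By \eqref{eq_weil}, $\alpha\bar\alpha=\chi_p(\gamma)/N_{E^*/\Q}(s_p)$ lies in $E\cap\Q_p=\Q$. Being a positive unit, it equals $1$. Kronecker's theorem now gives
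\begin{equation}\label{eq_unit}
\rho_p(\gamma)=\zeta\,\Phi(s_p)\quad\text{for all $p$, with $\zeta\in\mu(E)$ independent of $p$.}
\end{equation}
We regard $U=\OO_{E^*,\ell}^\times$ as a group of id\`eles trivial away from $\ell$, and put $B=\Phi(U)\subseteq M(\Z_\ell)$.

\begin{proposition}\label{prop_galois}
The index $[G:G_0]$ divides $\frac12\mu\,h(K)$, and $[B:B\cap G]$ divides $\nu$. If $K/E^*$ is unramified above $\ell$, then $B\subseteq\mu(E)\,G$.
\end{proposition}

\begin{proof}
Let $H$ be the Hilbert class field of $E^*$. The extension $KH/K$ is abelian and unramified, so its degree divides $h(K)$. Every $\gamma$ fixing $KH$ acts on $E^{*\mathrm{ab}}$ through a unit id\`ele, so $\rho_\ell(\gamma)\in\mu(E)M(\Z_\ell)$ by \eqref{eq_unit}. As $-1\in M(\Z_\ell)$, the first claim follows.

Let $U'$ consist of the $s\in U$ such that $\art(s)$ is the restriction of some $\gamma\in\Gal(\overline K/K)$. The image of $\Gal(\overline K/K)$ in $\Gal(E^{*\mathrm{ab}}/E^*)$ has index dividing $[K:E^*]$, hence so does $U'$ in $U$. By \eqref{eq_unit} we have $\Phi(U')\subseteq\mu(E)G$. Therefore $[B:B\cap G]$ divides $\mu\,[U:U']$, which divides $\mu\,[K:E^*]$.

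Suppose that $K/E^*$ is unramified above $\ell$, and let $w\mid\ell$ be a place of $E^*$. An inertia group of $K$ above $w$ is also an inertia group of $E^*$ at $w$, so it maps onto $\art(\OO_w^\times)$. Hence $U'=U$, and $\gamma$ can be taken to be a product of elements of inertia groups above $\ell$. If $A$ has good reduction above $\ell$, then for $p\ne\ell$ we have $\rho_p(\gamma)=1$ and $s_p=1$. This forces $\zeta=1$ in \eqref{eq_unit}, so $B\subseteq G$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_index}]
Part (1) is in proposition \ref{prop_galois}, and the last assertion is lemma \ref{lemma_F}. The index $I_\ell$ divides $[M(\Z_\ell):B]\cdot[B:B\cap G]$. The second factor divides $\nu$. Proposition \ref{prop_coker}, applied to $\Phi:T_{E^*}\to M$, bounds the first factor and gives (2) and (3).
\end{proof}

\section{The degree of the division fields}\label{sect_degree}

We now assume that $\ell>\sqrt{2\cdot g!}$ is unramified in $E\cdot K$. Since $2\cdot g!\ge g^2$, we have $\ell\ge g+1\ge r$. Since $|F|\le\sqrt{g!}<\ell$, theorem \ref{thm_index} gives $I_\ell\le\mu\sqrt{g!}$.

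\subsection{Proof of theorem \ref{thm_degree}}
Let $G_n$ be the subgroup of $G_0$ acting trivially on $A[\ell^n]$. By theorem \ref{thm_index} (1),
\begin{equation}\label{eq_sandwich}
[G_0:G_n]\le[K(A[\ell^n]):K]\le\tfrac12\,\mu\,h(K)\,[G_0:G_n].
\end{equation}
If $x\in G_n$, then $(x-1)/\ell^n$ preserves the lattice $T_\ell A$, so it is integral. Thus $G_n\subseteq M(1+\ell^n\Z_\ell)$, and corollary \ref{cor_count} yields the lower bound:
\[
[G_0:G_n]\ge\frac{|M(\Z/\ell^n\Z)|}{I_\ell}\ge\frac{(1-1/\ell)^\ell\,\ell^{nr}}{\mu\sqrt{g!}}\ge\frac{\ell^{nr}}{4\mu\sqrt{g!}}.
\]
The upper bound follows from \eqref{eq_sandwich} and the next statement.

\begin{proposition}\label{prop_upper}
We have $[G_0:G_n]\le5\,\ell^{nr}$.
\end{proposition}

If $\End_K(A)$ is maximal at $\ell$, this is immediate. Indeed $\OO_{E,\ell}$ then preserves $T_\ell A$, so $G_n=G_0\cap M(1+\ell^n\Z_\ell)$. Corollary \ref{cor_count} gives $[G_0:G_n]\le(1+1/\ell)^\ell\ell^{nr}<3\,\ell^{nr}$.

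\subsection{Non-maximal orders}\label{sect_orders}
We prove proposition \ref{prop_upper} in general. The ring $\Z_\ell[G_0]$ has rank at most $2g$, so $[G_0:G_n]\le\ell^{2gn}$. This settles the case $g=1$, where $r=2$.

Let $g\ge2$, so that $\ell$ is odd. The group $G_1$ is a closed subgroup of $M(1+\ell\Z_\ell)\cong\Z_\ell^r$, and its $\ell^{n-1}$-th powers lie in $G_n$. Hence $[G_1:G_n]\le\ell^{(n-1)r}$, and we may take $n=1$. If $\ell=3$, then $g=2$ and $r=3$, and the bound $\ell^{2g}=3\ell^r$ suffices.

Assume from now on that $\ell\ge5$. We shall use that $\ell\ge7$ if $g=4$, and that $\ell>3g$ if $g\ge5$. View the embeddings of $E$ and $E^*$ as taking values in a finite unramified extension $L$ of $\Q_\ell$. Write $\sigma\sim\tau$ if $\sigma(x)\equiv\tau(x)\pmod\ell$ for all $x\in G$. The differences $b_\sigma-b_\tau$ with $\sigma\sim\tau$ have entries in $\{0,\pm1\}$. They span a $\Gal(L/\Q_\ell)$-stable sublattice $X_0\subseteq X$, whose rank we call $c$. The next lemma uses the description of tame characters by base-$\ell$ digits, as in \cite[\S1]{Se2}.

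\begin{lemma}\label{lemma_rank}
We have $c\le2$.
\end{lemma}

\begin{proof}
Suppose that $b_{\sigma_i}-b_{\tau_i}$, for $i=1,2,3$, are independent, with $\sigma_i\sim\tau_i$. For $a\in\Z^3$, let $\psi_a$ be the character $\prod_i(\sigma_i/\tau_i)^{a_i}\bmod\ell$ of $\OO_{E,\ell}^\times$. It is trivial on $G$ and on $-1$. So the $a$ for which it is trivial on $\mu(E)$ form a lattice $\Lambda$ of index at most $\mu/2$. For $a\in\Lambda$, proposition \ref{prop_galois} shows that $\psi_a\circ\Phi$ is trivial on $U$.

On the other hand, let $0<\sum|a_i|<\ell-1$. Then $\psi_a\circ\Phi=\prod_\theta\theta^{m_\theta}\bmod\ell$, where the vector $m=\sum a_i(b_{\sigma_i}-b_{\tau_i})$ is nonzero and all $|m_\theta|\le\ell-2$. Choose $\theta$ with $m_\theta\neq0$, and let $w$ be the corresponding place of $E^*$, of residue degree $t$. On $\OO_w^\times$ our character is $\theta^N\bmod\ell$, with $N=\sum_{j=0}^{t-1}m_{\Fr^j\theta}\,\ell^j$. Here $\ell\nmid N$ and $|N|<\ell^t-1$, so the character is nontrivial.

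The open octahedron $\sum|a_i|<\ell-1$, of volume $\frac43(\ell-1)^3$, therefore contains no nonzero point of $\Lambda$. Minkowski's theorem gives $\mu\ge(\ell-1)^3/3$. But $\varphi(\mu)$ divides $2g$. Hence $\mu\le18<4^3/3$ if $g\le3$, $\mu\le30<6^3/3$ if $g=4$, and $\mu\le2\varphi(\mu)^2\le8g^2<(3g)^3/3$ if $g\ge5$. Each case is a contradiction.
\end{proof}

The lemma has two consequences. First, an affine plane contains at most four $0/1$ vectors, since it projects injectively onto some pair of coordinates. So each class for $\sim$ has at most four elements. Second, let $Z\subseteq M_{\Q_\ell}$ be the common kernel of the characters in $X_0$. It has dimension $r-c$. Its number of components divides a nonzero minor of size $c\le2$ with entries in $\{0,\pm1\}$, and so is at most $2$.

Let $W$ be the subgroup of elements of $G$ of finite order prime to $\ell$. Then $\sigma\sim\tau$ if and only if $\sigma$ and $\tau$ agree on $W$. We have $G_0=(W\cap G_0)\times P$ with $P=G_0\cap M(1+\ell\Z_\ell)$, and we bound the two factors separately.

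The group $W\cap G_0$ lies in $Z$, and its intersection with the identity component $Z^0$ injects into $Z^0(\Z/\ell\Z)$. By corollary \ref{cor_count}, $|W\cap G_0|\le2(\ell+1)^{r-c}$.

Since $\ell\nmid|W|$, the module $T_\ell A\otimes\OO_L$ is the direct sum of its eigenspaces under $W$. These correspond to the classes for $\sim$, and have rank at most $4<\ell$. An element $x\in P$ acts unipotently on each of them modulo $\ell$, so $x^\ell\in G_1$. If $x\in P\cap Z$, then $x$ acts on each of them as a scalar congruent to $1$ modulo $\ell$, so $x\in G_1$. Now $P/(P\cap Z)$ is a closed subgroup of $(M/Z)(1+\ell\Z_\ell)\cong\Z_\ell^c$. Hence $P$ acts on $A[\ell]$ through a group of order at most $\ell^c$.

Finally, $r\le g+1\le4\ell/5$ in all the cases under consideration, so
\[
[G_0:G_1]\le2(\ell+1)^{r-c}\ell^c\le2\exp(4/5)\,\ell^r<5\,\ell^r.
\]
This completes the proof of proposition \ref{prop_upper} and of theorem \ref{thm_degree}. \qed

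\section{Two counterexamples at ramified primes}\label{sect_examples}

\subsection{A prime ramified in $E$}
Let $\zeta$ be a primitive fifth root of unity, $K=\Q(\zeta)$ and $\ell=5$. Let $A$ be the Jacobian of the genus $2$ curve
\[
y^2=\prod_{i=0}^{4}\Big(x-\frac{\zeta^i-1}{\zeta-1}\Big).
\]
The five roots are integral and reduce to $0,1,2,3,4$ at the unique place above $5$. So $A$ has good reduction there, and $\mu^*=1$. In the coordinate $z=1+(\zeta-1)x$ the equation reads $(\zeta-1)^5y^2=z^5-1$, and $z\mapsto\zeta z$ gives $A$ complex multiplication over $K$ by $\Z[\zeta]$. As $\Q(\zeta)$ has no proper CM subfield, $A$ is absolutely simple and $E^*=K$. Lemma \ref{lemma_F} gives $|F|\le f(2)=1$. Thus (L2) asserts that $I_5=1$.

However, $K$ contains the fifth roots of unity, so $x\bar x\equiv1\pmod5$ for all $x\in G$ by \eqref{eq_weil}. The homothety $2\in M(\Z_5)$ does not satisfy this congruence. Hence $I_5\ge2$, and (L2) is false.

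The proof of \cite[Theorem 5.5]{Lo} replaces $T_{E^*}(\Z_\ell)$ by the integral points of $T_{E^*}/(\ker\Phi)^0$. The example shows that the map between these two groups need not be surjective.

\subsection{A prime ramified in $K/E^*$}
Let $E=\Q(\sqrt{-2})$, $K=E(\sqrt{-3})$ and $\ell=3$. The field $E$ has class number one, so there is an elliptic curve $A_0/E$ with complex multiplication by $\OO_E$. Since $3$ splits in $E$, the Galois action on $A_0[3]$ is given by two characters with values $\pm1$. Their product is the mod $3$ cyclotomic character, so over $K$ they coincide. Let $A/K$ be the quadratic twist of $A_0$ by this common character, so that $A[3]\subseteq A(K)$. Here $E^*=E$, $\Phi$ is the identity and $F$ is trivial. As $G\subseteq1+3\OO_{E,3}$, the index $I_3$ is divisible by $|(\OO_E/3\OO_E)^\times|=4$.

We claim that $A$ has good reduction above $3$. Let $w,w'$ be the places of $E$ above $3$, and let $\gamma$ lie in an inertia group of $K$ above $w$. Then $\gamma$ acts on $E^{\mathrm{ab}}$ as $\art(s)$ for some $s\in\OO_w^\times$. By \eqref{eq_unit}, the component of $\rho_3(\gamma)$ at $w'$ is $\zeta=\pm1$. It is congruent to $1$ modulo $3$, so $\zeta=1$. Then \eqref{eq_unit} gives $\rho_2(\gamma)=1$. The same holds with $w$ and $w'$ exchanged, and the N\'eron--Ogg--Shafarevich criterion \cite[Theorem 1]{ST} proves the claim.

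Thus $\mu^*=1$, and both (L2) and the first half of (L3) assert that $I_3\le[K:E]=2$, which is false. Theorem \ref{thm_index} says that $I_3$ divides $\mu\,[K:E]=4$, so it is sharp in this case.

In \cite[\S5]{Lo} the cokernel of the norm $T_K(\Z_\ell)\to T_{E^*}(\Z_\ell)$ is said to have order dividing $[K:E^*]$. This holds at each place of $E^*$ above $\ell$, but not for their product. Here each of the two places contributes a factor $2$.

\end{document}
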